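\documentclass[a4paper,reqno,11pt]{article}

\usepackage[hmargin=2.3cm,vmargin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,color,framed}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathscr{P}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On the eigenvectors of the quantum KdV hierarchy\\ as perturbed ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruzza and Yang proved that the Schur polynomials deform uniquely to a basis of common eigenvectors of Buryak--Rossi's quantum Korteweg--de Vries (KdV) Hamiltonians.
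We give a simpler proof.
To each partition we attach an explicit linear combination of the Hamiltonians whose dispersionless limit has the corresponding Schur polynomial as its only ground state.
The result then follows from one fixed-point equation.
The argument uses neither self-adjointness nor a Hamiltonian with simple spectrum, and it applies to the Hodge deformations of the hierarchy as well.
\end{abstract}

\section{Introduction}

Let $\Lambda:=\C[q_1,q_2,\dots]$, and let $U_0,\hbar,\e$ be parameters.
The \emph{quantum KdV hierarchy} of Buryak and Rossi~\cite{BR} is a sequence $(H_m)_{m\geq-1}$ of commuting operators on $\Lambda[U_0,\hbar,\e^2]$, whose definition is recalled in Section~\ref{secBR}.
It quantizes the KdV hierarchy, with dispersion parameter~$\e$, in the first Poisson structure.
We are concerned with the common eigenvectors of these operators.
They are best written in the variables
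\begin{equation}\label{rescaling}
T_k:=\frac{q_k}{\sqrt\hbar},\qquad \s:=-\frac{\e^2}{\sqrt\hbar},
\end{equation}
and this substitution is understood throughout.

Put $\tL:=\C[T_1,T_2,\dots]=\bigoplus_{k\geq0}\tL_k$, graded by $\deg T_k=k$.
Let $\Y$ be the set of partitions.
For $\la\in\Y$ we write $|\la|$ for its weight and $\ell(\la)$ for its length, and we set $\la_i=0$ for $i>\ell(\la)$.
Let $s_\la(T)$ be the Schur polynomial, with $T_k$ in the role of the $k$th power sum.
The $s_\la$ with $|\la|=k$ form a basis of $\tL_k$, orthonormal for the standard inner product~\cite{M}.
Thus $\langle v,s_\la\rangle$ is the coefficient of $s_\la$ in~$v$, and we use the inner product only as a notation for this coefficient.
Finally, put
\[
x_i(\la):=\la_i-i+\tfrac12\qquad(i\geq1),
\]
and define $Q_0(\la):=1$ and
\begin{equation}\label{Q}
Q_{j+1}(\la):=\beta_{j+1}+\frac1{j!}\sum_{i\geq1}\bigl[x_i(\la)^j-x_i(\emptyset)^j\bigr]\quad(j\geq0),
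\qquad \sum_{j\geq0}\beta_jz^j:=\frac{z/2}{\sinh(z/2)}.
\end{equation}

At $\e=0$ the operators $H_m$ are those of Eliashberg~\cite{E}, by a formula of~\cite{BR}.
Dubrovin diagonalized them as follows.

\begin{theorem}[{Dubrovin~\cite[Theorem~1.4]{D}}]\label{thmD}
For all $m\geq-1$ and $\la\in\Y$,
\[
H_m\big|_{\e=0}\,s_\la=E_m^{[0]}(\la)\,s_\la,\qquad
E_m^{[0]}(\la):=\sum_{j=0}^{m+2}\frac{\hbar^{j/2}\,U_0^{m+2-j}}{(m+2-j)!}\,Q_j(\la).
\]
\end{theorem}

The main result of Ruzza and Yang~\cite{RY} extends this to all orders in~$\e$.

\begin{shaded}
\begin{proposition}[{Ruzza--Yang~\cite[Proposition~1.2]{RY}}]\label{main}
For each $\la\in\Y$ there is exactly one $r_\la=r_\la(T;\s)\in\tL\otimes_\C\C[[\s]]$ satisfying
\begin{align}
\langle r_\la,s_\la\rangle&=1,\label{norm}\\
H_m\,r_\la&=E_m(\la)\,r_\la\qquad(m\geq-1)\label{eigen}
\end{align}
with some $E_m(\la)\in\C(\sqrt\hbar,U_0)[[\e^2]]$.
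The $r_\la$ form a basis of $\tL\otimes_\C\C[[\s]]$ over $\C[[\s]]$, and
\begin{equation}\label{limit}
r_\la\big|_{\s=0}=s_\la,\qquad E_m(\la)\big|_{\e=0}=E_m^{[0]}(\la).
\end{equation}
\end{proposition}
\end{shaded}

A new proof occupies Section~\ref{secproof}.

The $r_\la$ are known as \emph{deformed Schur polynomials}.
Later work on them and on their eigenvalues~\cite{IR1,IR2} quotes the proposition from~\cite{RY}, and we know of no other proof in the literature.
The proof in~\cite{RY} has four parts.
\begin{enumerate}
\item[(a)] The $H_m$ are self-adjoint (Lemmas~2.2 and~2.3 and Corollary~2.4 there).
\item[(b)] In each weight, some $H_{m_*}|_{\e=0}$ has simple spectrum, $U_0$ being an indeterminate (Lemma~3.1 there, proved with a generating series).
\item[(c)] A coupled recursion for eigenvalues and Schur coefficients diagonalizes $H_{m_*}$.
\item[(d)] The eigenvectors so obtained are orthogonal, and the off-diagonal matrix elements of every other $H_m$ between them vanish.
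\end{enumerate}

We treat one partition at a time, so that only one eigenvalue has to be simple.
This can be arranged by a formula.
With $\ell=\ell(\la)$ and $K_m:=\hbar^{-(m+2)/2}H_m|_{U_0=0}$, put
\begin{equation}\label{A}
f_\la(x):=(x+\ell)\prod_{i=1}^{\ell}\Bigl(\bigl(x-x_i(\la)\bigr)^2-\frac14\Bigr),
\qquad
A_\la:=\sum_{m=0}^{2\ell}f_\la^{(m+1)}(0)\,\bigl(K_m-Q_{m+2}(\la)\bigr).
\end{equation}
For example, $f_{(2)}=(x+1)(x-1)(x-2)$ and $A_{(2)}=6K_2-4K_1-K_0+\mathrm{const}$.
The signs of the factors of $f_\la$ show that, at $\s=0$, the operator $A_\la$ kills $s_\la$ and has a positive eigenvalue on every other Schur polynomial, of any weight.
This replaces~(b).
It follows that $A_\la$ has exactly one eigenvector satisfying~\eqref{norm}, the solution of the single equation~\eqref{fixed}, which replaces~(c).
Uniqueness alone makes this vector an eigenvector of the whole hierarchy, so (a) and~(d) are not needed.

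The only facts about the hierarchy that we quote are Theorem~\ref{thmD} and Theorem~\ref{thmBR} below.
Both predate~\cite{RY} and are quoted there too.

Several ideas in the proof come from elsewhere.
Turning an excited state of free fermions into a ground state, by choosing the signs of the one-particle energy (here $f_\la$), is a device from physics; see Alba, Fagotti and Calabrese~\cite{AFC}, and also~\cite{JR}.
Equation~\eqref{fixed} is Rayleigh--Schr\"odinger perturbation theory, which also underlies~(c), in the form due to Bloch~\cite{Bl}.
The rescaling~\eqref{rescaling} is taken from~\cite{RY}, and the reduction to $U_0=0$ from van Ittersum and Ruzza~\cite[Section~2.2]{IR2}.
What we add is the operator $A_\la$ and its use in this problem.

\paragraph*{Organization of the paper.}
Section~\ref{secBR} recalls the Hamiltonians and removes the parameters $\hbar$ and~$U_0$.
Section~\ref{secproof} contains the proof of Proposition~\ref{main}.
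Section~\ref{secfurther} gives a refinement and treats rank-1 cohomological field theories.

\section{Buryak--Rossi's quantum KdV Hamiltonians and their rescaling}\label{secBR}

For $k>0$ let $\widehat U_k:=q_k$ and $\widehat U_{-k}:=\hbar k\,\pa/\pa q_k$, and let $\widehat U_0:=U_0$.
In the normalization of~\cite{RY}, the Hamiltonians are $H_{-1}=U_0$ and, for $m\geq0$,
\begin{equation}\label{H}
H_m=\sum_{\substack{n\geq0,\ 0\leq l\leq g\\ 2g-2+n=m+l}}
\frac{(-\e^2)^l\,\hbar^{g-l}}{n!}
\sum_{\substack{k_1,\dots,k_n\in\Z\\ k_1+\dots+k_n=0}}
\biggl(\int_{DR_g(0,k_1,\dots,k_n)}\psi_1^m\,c_l(\mathbb E)\biggr)
\,{:}\,\widehat U_{k_1}\cdots\widehat U_{k_n}\,{:}\;.
\end{equation}
Here $DR_g(0,k_1,\dots,k_n)$ is the double ramification cycle in $\overline{\mathcal M}_{g,n+1}$, of complex dimension $2g-2+n$, $\psi_1$ is the cotangent class at the first marked point, and $\mathbb E$ is the Hodge bundle.
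The colons indicate that derivatives are placed on the right.
Only finitely many triples $(g,n,l)$ occur, because $l\leq g$ forces $g+n\leq m+2$.

\begin{theorem}[Buryak--Rossi~\cite{BR}]\label{thmBR}
For all $m,m'\geq-1$ we have $[H_m,H_{m'}]=0$ and $\pa H_{m+1}/\pa U_0=H_m$.
\end{theorem}

The second identity is the string equation \cite[Lemma~3.7]{BR}.

In the variables~\eqref{rescaling} we have $\widehat U_k=\sqrt\hbar\,T_k$ and $\widehat U_{-k}=\sqrt\hbar\,k\,\pa/\pa T_k$ for $k>0$.
So at $U_0=0$ each term of~\eqref{H} depends on the parameters only through the factor $\s^l\hbar^{g+(n-l)/2}=\s^l\hbar^{(m+2)/2}$.
Hence the operators
\[
K_m=\hbar^{-(m+2)/2}H_m\big|_{U_0=0}\quad(m\geq-1),\qquad K_{-2}:=1,
\]
belong to $(\operatorname{End}\tL)[\s]$.
They commute with each other, and they preserve the degree since $k_1+\dots+k_n=0$ in~\eqref{H}.
By the string equation, the Taylor expansion of $H_m$ in $U_0$ is
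\begin{equation}\label{taylor}
H_m=\sum_{j=0}^{m+2}\frac{\hbar^{j/2}\,U_0^{m+2-j}}{(m+2-j)!}\,K_{j-2}.
\end{equation}

\section{The spectral problem}\label{secproof}

Fix $\la\in\Y$.
Decompose the operator in~\eqref{A} as $A_\la=D+\s W$, where $D:=A_\la|_{\s=0}$ and $W\in(\operatorname{End}\tL)[\s]$.

\subsection{Positivity property}

\begin{lemma}\label{positivity}
For all $\mu\in\Y$ we have $Ds_\mu=d_\mu s_\mu$, where $d_\la=0$ and $d_\mu>0$ if $\mu\neq\la$.
\end{lemma}

\begin{proof}
Let $X_\mu:=\{x_1(\mu)>x_2(\mu)>\cdots\}\subset\Z+\frac12$; this set determines~$\mu$.
Theorem~\ref{thmD} at $U_0=0$ says that $K_m|_{\s=0}\,s_\mu=Q_{m+2}(\mu)s_\mu$.
By~\eqref{Q} and Taylor's formula for the polynomial $f_\la$, of degree $2\ell+1$, we get $Ds_\mu=d_\mu s_\mu$ with
\begin{equation}\label{d}
d_\mu=\sum_{i\geq1}\bigl[f_\la(x_i(\mu))-f_\la(x_i(\la))\bigr]
=\sum_{x\in X_\mu\setminus X_\la}f_\la(x)-\sum_{x\in X_\la\setminus X_\mu}f_\la(x).
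\end{equation}
All sums are finite, since $x_i(\mu)=x_i(\la)$ for large~$i$.

No factor of $f_\la$ vanishes on $\Z+\frac12$.
On this set the $i$th quadratic factor is negative exactly at $x_i(\la)$, and $x+\ell$ is negative exactly at the points $x_i(\la)=\frac12-i$ with $i>\ell$.
So $f_\la$ is negative on $X_\la$ and positive on the rest of $\Z+\frac12$.
Every term on the right of~\eqref{d} therefore contributes positively, and there are no terms precisely when $\mu=\la$.
\end{proof}

\subsection{Proof of Proposition~\ref{main}}\label{secmain}

We work in $\tL[[\s]]$, which contains $\tL\otimes_\C\C[[\s]]=\bigoplus_k\tL_k[[\s]]$.
Call $v$ \emph{normalized} if $\langle v,s_\la\rangle=1$.
By Lemma~\ref{positivity} we can define a linear operator $G$ by $Gs_\la=0$ and $Gs_\mu=s_\mu/d_\mu$ for $\mu\neq\la$.
Then
\[
GDv=DGv=v-\langle v,s_\la\rangle s_\la,\qquad \langle Dv,s_\la\rangle=\langle Gv,s_\la\rangle=0.
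\]

\smallskip
\noindent\emph{Step 1: $A_\la$ has exactly one normalized eigenvector.}
If $v$ is normalized and $A_\la v=av$ with $a\in\C[[\s]]$, then the coefficient of $s_\la$ gives $a=\s\langle Wv,s_\la\rangle$.
So a normalized $v$ is an eigenvector if and only if
\begin{equation}\label{Dv}
Dv=\s\bigl(\langle Wv,s_\la\rangle\,v-Wv\bigr).
\end{equation}
Applying $G$ gives
\begin{equation}\label{fixed}
v=s_\la+\s\,G\bigl(\langle Wv,s_\la\rangle\,v-Wv\bigr).
\end{equation}
Conversely, a solution of~\eqref{fixed} is normalized.
The vector in parentheses then has no $s_\la$-component, so applying $D$ gives back~\eqref{Dv}.

The coefficient of $\s^k$ on the right of~\eqref{fixed} involves only the coefficients of $\s^0,\dots,\s^{k-1}$ in~$v$.
Hence \eqref{fixed} has exactly one solution, which we call~$r_\la$.
Its constant term is $s_\la$, and it lies in $\tL_{|\la|}[[\s]]$ because $G$ and $W$ preserve the degree.

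\smallskip
\noindent\emph{Step 2: $r_\la$ is a common eigenvector.}
For $m\geq-2$ put $F_m:=\langle K_mr_\la,s_\la\rangle\in\C[[\s]]$.
The vector
\[
r_\la+(K_m-F_m)\,r_\la
\]
is normalized, and it is an eigenvector of $A_\la$ because $K_m$ commutes with~$A_\la$.
By Step~1 it equals $r_\la$, that is, $K_mr_\la=F_mr_\la$.
Now~\eqref{taylor} gives~\eqref{eigen} with
\[
E_m(\la)=\sum_{j=0}^{m+2}\frac{\hbar^{j/2}\,U_0^{m+2-j}}{(m+2-j)!}\,F_{j-2}\;\in\;\C[\hbar^{\pm1/2},U_0][[\e^2]].
\]
Since $r_\la|_{\s=0}=s_\la$, setting $\e=0$ in~\eqref{eigen} and using Theorem~\ref{thmD} yields~\eqref{limit}.

\smallskip
\noindent\emph{Step 3: uniqueness and the basis property.}
Suppose that $v$ satisfies \eqref{norm} and~\eqref{eigen}.
Its eigenvalues equal $\langle H_mv,s_\la\rangle$, so they are polynomial in $U_0$ and we may set $U_0=0$.
This gives $K_mv=\langle K_mv,s_\la\rangle v$ for all~$m$.
Hence $v$ is a normalized eigenvector of $A_\la$, and $v=r_\la$ by Step~1.

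Finally, for each $k$, the finite square matrix expressing the $r_\mu$ with $|\mu|=k$ in the Schur basis of $\tL_k$ is the identity modulo~$\s$.
It is therefore invertible over $\C[[\s]]$, and the $r_\mu$, $\mu\in\Y$, form a basis of $\bigoplus_k\tL_k[[\s]]$.
\hfill$\square$

\section{Further remarks}\label{secfurther}

The proof bounds the number of Hamiltonians needed to single out~$r_\la$.
Let $c$ be the number of distinct nonzero parts of~$\la$.
For each of the $\ell-c$ indices $i<\ell$ with $\la_i=\la_{i+1}$, the polynomial $f_\la$ has the factor $(x-\la_i+i)^2$, which is positive on $\Z+\frac12$.
Removing these factors leaves a polynomial of degree $2c+1$ with the same signs on $\Z+\frac12$, and Section~\ref{secproof} applies to it unchanged.
So $r_\la$ is the only normalized common eigenvector of $K_0,\dots,K_{2c}$.
For a rectangular partition of any weight, $K_0,K_1,K_2$ suffice.

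Ruzza and Yang also show that the $r_\la$ are pairwise orthogonal.
This is a separate statement from Proposition~\ref{main}, and it does rest on the symmetry of the Hamiltonians.

Lastly, consider the rank-1 cohomological field theories $\exp\bigl(\sum_{j\text{ odd}}t_j\,\mathrm{ch}_j(\mathbb E)\bigr)$.
Their quantum Hamiltonians $H_m^{\sf Hodge}$ are obtained by inserting this class in the integrals in~\eqref{H} and relaxing the constraint to $2g-2+n\geq m+l$.
Theorem~\ref{thmBR} holds for them too~\cite{BR}.
Put $\tau_j:=\hbar^{j/2}t_j$ and $\tau=(\tau_1,\tau_3,\dots)$.
The next result is \cite[Proposition~4.1]{RY}, whose proof is omitted there; we have made the rescaling of the $t_j$ explicit.

\begin{shaded}
\begin{proposition}
For each $\la\in\Y$ there is exactly one $r_\la\in\tL\otimes_\C\C[[\s,\tau]]$ with $\langle r_\la,s_\la\rangle=1$ that is an eigenvector of all the $H_m^{\sf Hodge}$.
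These vectors form a basis over $\C[[\s,\tau]]$.
At $\s=0$, $\tau=0$, the vector $r_\la$ and its eigenvalues reduce to $s_\la$ and $E_m^{[0]}(\la)$.
\end{proposition}
\end{shaded}

\begin{proof}
By dimension, the coefficient of $\prod_jt_j^{a_j}$ involves only terms with $2g-2+n=m+l+\sum_jja_j$.
At $U_0=0$ such a term depends on the parameters only through $\hbar^{(m+2)/2}\s^l\prod_j\tau_j^{a_j}$.
So the rescaled operators $K_m$ are now power series in $\s,\tau$, with the same constant terms as before.
They still commute, preserve the degree and satisfy~\eqref{taylor}.
Define $A_\la$ by~\eqref{A}.
Its constant term is the operator $D$ of Lemma~\ref{positivity}.
The argument of Section~\ref{secmain} then applies with $A_\la-D$ in place of $\s W$, equation~\eqref{fixed} being solved by induction on the total degree of monomials in $\s,\tau$.
\end{proof}

\end{document}
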